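\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[Uniqueness for Landau-Coulomb: a short proof]{A short proof of uniqueness of higher integrable solutions to the Landau equation with Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chern and Gualdani that weak solutions of the homogeneous Landau-Coulomb equation are unique in $L^\infty(0,T,L^p(\R^3))$, $p>3/2$. The proof is a single Gronwall estimate for the $L^2$ distance between the diffusion matrices of two solutions. It uses no bound on derivatives of the solutions, and it requires less of the initial datum.
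\end{abstract}

\maketitle

\section{Introduction}

The velocity distribution $f(v,t)\ge0$, $v\in\R^3$, of a spatially homogeneous plasma evolves under Coulomb collisions according to the Landau equation
\begin{equation}\label{landau}
\partial_tf=Q(f,f):=\dive\big(A[f]\nabla f-f\nabla a[f]\big),\qquad f(\cdot,0)=f_{in}.
\end{equation}
The coefficients are the convolutions
\[
A[f]:=K*f,\qquad K(z):=\frac1{8\pi|z|}\Big(\Id-\frac{z\otimes z}{|z|^2}\Big)=D^2\frac{|z|}{8\pi},\qquad a[f]:=\tr A[f]=(-\Delta)^{-1}f .
\]

Global weak solutions of \eqref{landau} were constructed in \cite{V98,D15}, and smooth solutions do not blow up \cite{GSi}. Uniqueness of weak solutions is known under additional integrability assumptions. Fournier \cite{F10} proved it in $L^1(0,T,L^\infty)$ by a probabilistic coupling. Chern and Gualdani \cite{CG} treated the class $L^\infty(0,T,L^p)$, $p>3/2$. They estimate the difference of two solutions in a weighted $L^2$ space, after deriving $L^2$ bounds and weighted gradient bounds for each solution from the H-theorem and the $\varepsilon$-Poincar\'e inequality of \cite{GG}. Golding and Loher \cite{GL} pointed out that these estimates are delicate to justify for rough solutions. They gave another proof, for locally Lipschitz solutions, by combining a De Giorgi iteration with Fournier's theorem. More recently, uniqueness has been obtained at or near the critical regularity by energy estimates in negative Sobolev spaces \cite{HJL,GSun}. Weak-strong uniqueness has been proved by relative entropy \cite{T25} and, for continuous solutions of the inhomogeneous equation, by duality \cite{W26}.

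The purpose of this note is to give an elementary proof of the theorem of \cite{CG}, in the following form.

\begin{theo}\label{main}
Let $3/2<p<\infty$ and $T>0$. Suppose that
\begin{equation}\label{data}
f_{in}\ge0,\qquad\int_{\R^3}f_{in}(1+|v|)^q\,dv<\infty\quad\text{for some }q>\frac92\,\frac{p-1}{p-3/2}.
\end{equation}
Then \eqref{landau} has at most one weak solution on $[0,T]$ in the class $L^\infty(0,T,L^p(\R^3))$.
\end{theo}

This contains Theorem 1 of \cite{CG}, where $q=46(p-1)/(p-3/2)$ and $f_{in}$ is also required to lie in a weighted $L^2$ space. The threshold for $q$ in \eqref{data} is the one in \cite{GL}.

Given two solutions $f$ and $g$, we estimate the $L^2$ norm of $B:=A[f]-A[g]$. Two pointwise identities give
\begin{equation}\label{idea}
\frac12\frac{d}{dt}\int_{\R^3}|B|^2dv+\sum_{k,l}\int_{\R^3}A[f]\nabla B_{kl}\cdot\nabla B_{kl}\,dv+\int_{\R^3}g|B|^2dv\le C\int_{\R^3}V|B||\nabla B|\,dv,
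\end{equation}
where $V=|\cdot|^{-2}*(f+g)$. The one error term is absorbed by the H\"older, Young and Sobolev inequalities. Every integral in \eqref{idea} is finite for the solutions as they are given. We therefore need no regularity theory, no entropy estimate and no approximation of the equation.

The closest earlier work is that of Gualdani and Sun \cite{GSun}, which builds on \cite{AGS}. They estimate $(1-\Delta)^{-1}\big((1+|v|^2)(f-g)\big)$ in $L^2$, so the idea of comparing solutions two derivatives below $L^2$ is already there. Their argument requires a series of commutator estimates, and their theorem assumes a bound on $\nabla f^{3/4}$. What is new here is \eqref{idea}. With the homogeneous, unweighted norm $\|B\|_{L^2}$, the term that contains $g$ itself has a good sign, and all remaining errors take the same form. As a by-product, the gradient assumption can be removed from the theorem of \cite{GSun}; see Remark \ref{critical}.

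Several ingredients are classical. The representation of $A[f]$ as a Hessian goes back to \cite{RMJ}. Writing the friction term through a Maxwell stress tensor, as in Lemma \ref{stress}, is a device known in numerical plasma physics \cite{CBKM}. The quantity $\|B\|_{L^2}^2$ is a multiple of the energy distance of statistics \cite{SR}, and is an $L^2$ analogue of the Fourier metric used in \cite{TV}.

Section \ref{known} defines weak solutions and proves two standard facts about them. Section \ref{poincare} contains the inequality that controls the right side of \eqref{idea}, and Section \ref{identities} the two identities. Theorem \ref{main} is proved in Section \ref{contraction}. The only results used without proof are textbook inequalities and basic Fourier analysis \cite{LL}.

\section{Well-known results}\label{known}

We write $\jv=(1+|v|^2)^{1/2}$, $\|\cdot\|_s$ for the norm of $L^s(\R^3)$, and $X:=L^1\cap L^{3/2}(\R^3)$. Matrices carry the scalar product $P:P'=P_{ij}P'_{ij}$ and the associated norm, and repeated indices are summed. Since $|K(z)|\le C|z|^{-1}$ and $|\nabla K(z)|\le C|z|^{-2}$, the Hardy-Littlewood-Sobolev inequality gives, for $h\in X$,
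\begin{equation}\label{hls}
|\nabla A[h]|\le C\,|\cdot|^{-2}*|h|,\qquad \|A[h]\|_6+\|\nabla A[h]\|_2+\|\nabla A[h]\|_3\le C\|h\|_X .
\end{equation}

The weak form of the collision operator is
\begin{equation}\label{Qweak}
\langle Q(f,f),\varphi\rangle:=\int_{\R^3}fA[f]:D^2\varphi\,dv-\frac1{4\pi}\iint_{\R^6}f(v)f(z)\,\frac{(v-z)\cdot(\nabla\varphi(v)-\nabla\varphi(z))}{|v-z|^3}\,dv\,dz .
\end{equation}
By a \emph{weak solution} we mean a nonnegative $f\in L^\infty(0,T,X)$, with $\int f|v|^2dv$ bounded in time, such that
\[
-\int_{\R^3}f_{in}\,\varphi(v,0)\,dv-\int_0^T\!\!\int_{\R^3}f\,\partial_t\varphi\,dv\,dt=\int_0^T\langle Q(f,f),\varphi\rangle\,dt\qquad\text{for all }\varphi\in C^2_c(\R^3\times[0,T)).
\]
Every weak solution in the sense of \cite{D15,CG} that belongs to $L^\infty(0,T,L^p)$, $p\ge3/2$, is of this kind. As usual, we modify $f$ on a null set of times to make it weakly continuous in $L^{3/2}$. Its bounds then hold at every time, and
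\begin{equation}\label{weak}
\int_{\R^3}f(t)\varphi\,dv=\int_{\R^3}f_{in}\varphi\,dv+\int_0^t\langle Q(f,f),\varphi\rangle\,d\tau,\qquad 0\le t\le T,
\end{equation}
for $\varphi\in C^2_c(\R^3)$.

Formula \eqref{weak} extends to every $\varphi\in C^2(\R^3)$ with bounded Hessian. Indeed, let $\chi\in C_c^\infty$ equal $1$ near the origin. The functions $\varphi(v)\chi(v/R)$, $R\ge1$, are bounded by $C\jv^2$ and have uniformly bounded Hessians. For these functions the integrands in \eqref{Qweak} are bounded by $Cfa[f]$ and $Cf(v)f(z)|v-z|^{-1}$, which are integrable by \eqref{hls}. So we may let $R\to\infty$ by dominated convergence. The choices $\varphi=1$ and $\varphi=v_i$ show that mass and momentum are conserved.

The next two lemmas are standard (see \cite{DV} and \cite{D15}). In our setting their proofs take a few lines.

\begin{lemma}[Ellipticity]\label{lower}
If $f$ is a weak solution with mass $m>0$, there is $c>0$ such that $A[f]\ge c\jv^{-3}\Id$ on $\R^3\times[0,T]$.
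\end{lemma}

\begin{proof}
Fix $v$ and a unit vector $e$, and let $d(z)$ be the distance from $z$ to the line $v+\R e$. Then
\[
A[f](v)e\cdot e=\frac1{8\pi}\int_{\R^3}\frac{d(z)^2}{|v-z|^3}\,f(z)\,dz .
\]
By the energy bound there is $R$ such that the ball $\{|z|\le R\}$ carries mass at least $m/2$ at all times. The part of this ball where $d<\rho$ has volume at most $2\pi R\rho^2$. It therefore carries mass at most $\|f\|_{3/2}(2\pi R\rho^2)^{1/3}$, which is less than $m/4$ for some $\rho>0$ independent of $v,e,t$. Integrating over the rest of the ball gives $A[f](v)e\cdot e\ge m\rho^2/\big(32\pi(|v|+R)^3\big)$.
\end{proof}

\begin{lemma}[Moments]\label{moments}
Let $f\in L^\infty(0,T,L^p)$ be a weak solution, with $p$ and $f_{in}$ as in Theorem \ref{main}. Then $\jv^3f\in L^\infty(0,T,L^r)$ for some $r\in(3/2,3)$.
\end{lemma}

\begin{proof}
Since $p>3/2$, the function $|z|^{-1}$ belongs to $L^{p/(p-1)}+L^\infty$, so $a[f]$ is bounded. Let $\theta_n(s)=s^q$ for $1\le s\le n$, and continue $\theta_n$ for $s>n$ by its second order Taylor polynomial at $n$. Then $\theta_n$ is increasing and convex, with $\theta_n\le s^q$, $\theta_n'\le q\theta_n$ and $\theta_n''\le q^2\theta_n$. Hence $\varphi_n:=\theta_n(\jv)$ is convex, has bounded Hessian, and satisfies $\Delta\varphi_n\le(q^2+3q)\varphi_n$. The double integral in \eqref{Qweak} is nonnegative for a convex test function, so
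\[
\langle Q(f,f),\varphi_n\rangle\le\int_{\R^3}fa[f]\,\Delta\varphi_n\,dv\le C\int_{\R^3}f\varphi_n\,dv,
\]
with $C$ independent of $n$. By \eqref{weak}, Gronwall's lemma and Fatou's lemma, $\int f\jv^qdv$ is bounded on $[0,T]$. For $3/2<r<p$, H\"older's inequality gives
\[
\int_{\R^3}(\jv^3f)^r\,dv\le\Big(\int_{\R^3}f^p\,dv\Big)^{\frac{r-1}{p-1}}\Big(\int_{\R^3}f\jv^{\frac{3r(p-1)}{p-r}}\,dv\Big)^{\frac{p-r}{p-1}} .
\]
By \eqref{data}, the exponent of $\jv$ on the right is less than $q$ when $r$ is close to $3/2$.
\end{proof}

\section{An $\varepsilon$-Poincar\'e type inequality}\label{poincare}

The following estimate takes the place of the $\varepsilon$-Poincar\'e inequality of \cite{GG,CG}. Similar splittings of the kernel are used in \cite{GSun}.

\begin{prop}\label{absorb}
Let $3/2<r<3$, and let $h\ge0$ satisfy $\|\jv^2h\|_1+\|\jv^3h\|_r\le\Lambda$. For each $\varepsilon>0$ there is $C_\varepsilon=C(\varepsilon,r,\Lambda)$ such that every scalar or matrix valued $\phi\in H^1(\R^3)$ satisfies
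\[
\int_{\R^3}\big(|\cdot|^{-2}*h\big)\,|\phi||\nabla\phi|\,dv\le\varepsilon\int_{\R^3}\jv^{-3}|\nabla\phi|^2\,dv+C_\varepsilon\int_{\R^3}|\phi|^2\,dv .
\]
\end{prop}

\begin{proof}
Let $0<\delta<1$ and $k_\delta(z):=|z|^{-2}\mathbf 1_{\{|z|<\delta\}}$. We have $\jv\le2\jz$ if $|v-z|<\delta$, and $\jv\le2\jz|v-z|/\delta$ otherwise. Therefore
\[
|\cdot|^{-2}*h\le8\jv^{-3}U_\delta+4\Lambda\delta^{-2}\jv^{-2},\qquad U_\delta:=k_\delta*\big(\langle\cdot\rangle^3h\big).
\]
Young's convolution inequality, with $1/s=4/3-1/r$ and hence $1<s<3/2$, gives
\begin{equation}\label{small}
\|U_\delta\|_3\le\Lambda\|k_\delta\|_s=C\Lambda\,\delta^{2-3/r}\longrightarrow0\qquad\text{as }\delta\to0 .
\end{equation}
Set $x=\|\jv^{-3/2}\nabla\phi\|_2$ and $y=\|\phi\|_2$. By Sobolev's inequality, $\|\jv^{-3/2}\phi\|_6\le C(x+y)$. By H\"older's inequality, the integral to be estimated is then at most
\[
C\|U_\delta\|_3\,(x+y)\,x+4\Lambda\delta^{-2}xy .
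\]
Fix $\delta$ so that $C\|U_\delta\|_3\le\varepsilon/2$, and bound the resulting multiple of $xy$ by $\frac\varepsilon2x^2+C_\varepsilon y^2$.
\end{proof}

\section{Two identities for the collision operator}\label{identities}

The first identity writes $Q(f,f)$ as a double divergence. Define
\[
M[f]:=fA[f]+S(\nabla a[f]),\qquad S(y):=2\,y\otimes y-|y|^2\,\Id .
\]
By \eqref{hls} and H\"older's inequality, $\|M[f]\|_1+\|M[f]\|_{6/5}\le C\|f\|_X^2$.

\begin{lemma}\label{stress}
If $f\in X$ and $\varphi\in C^2(\R^3)$ has bounded Hessian, then
\[
\langle Q(f,f),\varphi\rangle=\int_{\R^3}M[f]:D^2\varphi\,dv .
\]
\end{lemma}

\begin{proof}
By the cutoff used in Section \ref{known}, we may assume that $\varphi$ has compact support. Exchanging $v$ and $z$ shows that the second term of \eqref{Qweak}, sign included, equals $2\int f\nabla a[f]\cdot\nabla\varphi\,dv$. So we must prove
\[
2\int_{\R^3}f\nabla a[f]\cdot\nabla\varphi\,dv=\int_{\R^3}S(\nabla a[f]):D^2\varphi\,dv .
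\]
Both sides are continuous in $f\in X$ by \eqref{hls}, so we may take $f\in C_c^\infty$. The claim then follows from
$\dive S(\nabla a[f])=2\Delta a[f]\,\nabla a[f]=-2f\nabla a[f]$.
\end{proof}

The second identity produces the dissipation. It says that $wA[w]$ is a nonnegative matrix plus a divergence.

\begin{lemma}\label{coercive}
There is an absolute constant $C$ such that, for $f,w\in X$ and $B=A[w]$,
\[
\int_{\R^3}w\,A[f]:B\,dv\ge\int_{\R^3}A[f]\nabla B_{kl}\cdot\nabla B_{kl}\,dv-C\int_{\R^3}|\nabla A[f]||B||\nabla B|\,dv .
\]
\end{lemma}

\begin{proof}
The three integrals are continuous in $(f,w)\in X\times X$. This follows from \eqref{hls} and H\"older's inequality with exponents $(\frac32,6,6)$, $(6,2,3)$ and $(3,6,2)$ respectively. So we may take $f,w\in C_c^\infty$. Let $\psi=\frac1{8\pi}|\cdot|*w$, and denote its derivatives by subscripts. Then $B_{ij}=\psi_{ij}$ and $w=-\psi_{kkll}$. The product rule gives
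\[
wB_{ij}=\psi_{ikl}\psi_{jkl}-\partial_k(\psi_{ij}\psi_{kll})-\partial_l(\psi_{ik}\psi_{jkl})+\partial_j(\psi_{ik}\psi_{kll}).
\]
Multiply by $A_{ij}[f]$ and integrate. The first term on the right yields $\int A[f]\nabla B_{kl}\cdot\nabla B_{kl}\,dv$. Each of the other three is the derivative of a quantity bounded by $C|B||\nabla B|$, and we move this derivative onto $A[f]$. There are no boundary terms, because $|A[f]||B||\nabla B|=O(|v|^{-4})$ at infinity.
\end{proof}

\section{The contraction argument}\label{contraction}

We deduce Theorem \ref{main} from the following stability estimate.

\begin{theo}\label{stability}
Let $f$ and $g$ be weak solutions whose initial data $f_{in}$, $g_{in}$ have the same positive mass and the same momentum. Suppose that $\jv^3(f+g)\in L^\infty(0,T,L^r)$ for some $r\in(3/2,3)$. Then there is a constant $C$, depending on $r$, the mass and the assumed bounds on $f$ and $g$, such that
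\[
\|A[f(t)]-A[g(t)]\|_2\le e^{Ct}\,\|A[f_{in}]-A[g_{in}]\|_2<\infty,\qquad0\le t\le T .
\]
\end{theo}

\begin{proof}
Set $w=f-g$, $B=A[w]$ and $N=M[f]-M[g]$. We first prove the energy identity
\begin{equation}\label{energy}
\|B(t)\|_2^2=\|B(0)\|_2^2-2\int_0^t\!\!\int_{\R^3}N:B\,dv\,d\tau .
\end{equation}
With $\hat w(\xi)=\int e^{-iv\cdot\xi}w\,dv$, we have $\hat B=|\xi|^{-4}(\xi\otimes\xi)\,\hat w$, so $|\hat B|=|\xi|^{-2}|\hat w|$. Since $w$ has zero mass and momentum and bounded second moments, Taylor's formula gives $|\hat w|\le C|\xi|^2$. By the Hausdorff-Young inequality, $\hat w$ is bounded in $L^3$ and $\hat N$ is bounded in $L^6$. As $|\xi|^{-2}$ is square integrable on $\{|\xi|>1\}$, it follows that $\hat B$ is bounded in $L^{6/5}\cap L^\infty$. All these bounds are uniform in time. Together with \eqref{hls}, they show in particular that $B$ is bounded in $H^1$.

Take $\varphi=e^{-iv\cdot\xi}$ in \eqref{weak} and use Lemma \ref{stress}. For each $\xi\ne0$, the function $t\mapsto\hat w(\xi,t)$ is Lipschitz, with $\partial_t\hat w=-(\xi\otimes\xi):\hat N$. Hence
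\[
\partial_t|\hat B|^2=|\xi|^{-4}\,\partial_t|\hat w|^2=-2\operatorname{Re}\big(\hat N:\overline{\hat B}\big).
\]
The right side is integrable in $(\xi,t)$ by the bounds above. Integrating and applying Parseval's formula, which is valid for $N\in L^{6/5}$ and $\hat B\in L^{6/5}$, we obtain \eqref{energy}.

We now bound $\int N:B\,dv$ from below. Let $V=|\cdot|^{-2}*(f+g)$, and write
\[
N=wA[f]+gB+\big(S(\nabla a[f])-S(\nabla a[g])\big).
\]
The term $gB$ contributes $\int g|B|^2dv\ge0$. Since $S$ is quadratic and $a[w]=\tr B$, \eqref{hls} shows that the last bracket is bounded by $CV|\nabla B|$. To the term $wA[f]$ we apply Lemma \ref{coercive}, with $|\nabla A[f]|\le CV$, and then Lemma \ref{lower}. Altogether,
\[
\int_{\R^3}N:B\,dv\ge c\int_{\R^3}\jv^{-3}|\nabla B|^2\,dv-C_0\int_{\R^3}V|B||\nabla B|\,dv .
\]
By Proposition \ref{absorb} with $h=f+g$, $\phi=B$ and $\varepsilon=c/C_0$, the right side is at least $-C\|B\|_2^2$. Thus \eqref{energy} gives
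\[
\|B(t)\|_2^2\le\|B(0)\|_2^2+2C\int_0^t\|B(\tau)\|_2^2\,d\tau,
\]
and the theorem follows from Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f,g\in L^\infty(0,T,L^p)$ be weak solutions with datum $f_{in}$. If $f_{in}=0$, both vanish by conservation of mass. Otherwise Lemma \ref{moments} allows us to apply Theorem \ref{stability}, which gives $A[f]=A[g]$ on $[0,T]$. Therefore $f=-\Delta\tr A[f]=-\Delta\tr A[g]=g$.
\end{proof}

\begin{remark}[The critical exponent]\label{critical}
The proof also shows that there is at most one weak solution with a given datum and with $\jv^3f\in C([0,T],L^{3/2})$. Indeed, the hypothesis $r>3/2$ of Theorem \ref{stability} enters only through \eqref{small}, where we need $\|k_\delta*F(t)\|_3\to0$ uniformly in $t$, for $F=\jv^3(f+g)$. The operators $F\mapsto k_\delta*F$ are uniformly bounded from $L^{3/2}$ to $L^3$ by the Hardy-Littlewood-Sobolev inequality. By Young's inequality they tend to zero on the dense subspace $L^{3/2}\cap L^2$. Hence they tend to zero uniformly on the compact set $\{F(t):0\le t\le T\}\subset L^{3/2}$, as required. In \cite{GSun} uniqueness is proved with the weight $\jv^k$, $k\ge5$, and with an additional weighted $L^2$ bound on $\nabla f^{3/4}$. The question whether that bound can be dropped is raised there.
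\end{remark}

\end{document}
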